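# Cosmological Black Holes on Thick Branes of Finite Tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every non-extremal C-metric black hole on a thin de Sitter domain wall is the limit of exact, smooth, static solutions of the Einstein–Maxwell equations coupled to a $\varphi^4$ scalar field. The tension of the wall and the charge need not be small, and the bulk cosmological constant may have either sign. The only small parameter is the width of the wall. Earlier treatments either neglected the gravity of the wall or included it approximately, to leading order in the tension. The main step is an integral identity which shows that the thin wall solution has no static perturbations with its symmetries, apart from changes of its parameters. We also construct smooth instantons for the nucleation of charged black holes on a thick wall and find the thin wall limit of their action.

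## I. Introduction

Domain walls form when a discrete symmetry is broken in the early universe [1], and they are the simplest field-theoretic models of a brane world [2]. In gravitational problems a wall is usually replaced by a surface of zero thickness obeying the Israel conditions [3]. One would like to know that the solutions found in this way approximate solutions of the field theory.

The basic example with strong gravity is a black hole on the wall. Emparan, Horowitz and Myers [4] obtained it by cutting and gluing the C-metric. Emparan, Gregory and Santos [5] studied the charged solution with $\Lambda=0$, and Rogatko [6] included a cosmological constant. For $\Lambda<0$ these geometries have since been used as holographic models of quantum black holes in three-dimensional de Sitter space and of their nucleation [7,8].

Much less is known for walls of finite width. Test scalar fields on fixed black hole backgrounds have been found numerically [9,10]. Self-gravitating thick walls without a black hole reduce to ordinary differential equations [11]. With a black hole present, Refs. [5,6] argued that a kink smooths out the singular shell. They used an ansatz for the metric and checked the Einstein equations to leading order in the tension. To our knowledge, no exact solution of this kind has been shown to exist for any nonzero tension.

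Here we prove that such solutions exist near every non-extremal member of the cosmological family. The possible obstruction is a static zero mode of the thin wall solution, and we exclude it by an integral identity. The identity was suggested by the Weyl curvature arguments of LeBrun [12], and related arguments give the rigidity of Hermitian gravitational instantons [13]. Those results concern Einstein metrics without a Maxwell source or a wall, and we do not rely on them.

In Sec. II we recall the thin wall metric and state the result. Sec. III treats the scalar field in an arbitrary nearby geometry. Sec. IV is devoted to the perturbations of the thin wall solution. In Sec. V we solve the full back reaction problem, and in Sec. VI we apply the result to nucleation. Sec. VII contains our conclusions. Standard maximum principles, Harnack inequalities, and Schauder and $L^p$ estimates [14] are used throughout.

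## II. Cosmological black holes on a thin wall

We consider the action

$$
\frac1{16\pi G_N}\int d^4x\sqrt{-g}\,\Big[R-2\Lambda-F^2-\epsilon(\nabla X)^2-\frac{2\epsilon}{w^2}V(X)\Big],\qquad V=\tfrac14(X^2-1)^2 . \tag{1}
$$

Here $w$ is the width of the wall and $\epsilon$ is its gravitational strength. The field equations are

$$
\mathcal E_{ab}=T_{ab}(X),\qquad dF=d{*F}=0,\qquad w^2\nabla^2X=X^3-X, \tag{2}
$$

where

$$
\begin{aligned}
\mathcal E_{ab}&=R_{ab}-\tfrac12Rg_{ab}+\Lambda g_{ab}-2F_{ac}F_b{}^c+\tfrac12g_{ab}F^2,\\
T_{ab}(X)&=\epsilon\Big[\nabla_aX\nabla_bX-g_{ab}\Big(\tfrac12(\nabla X)^2+\frac{V}{w^2}\Big)\Big].
\end{aligned}
$$

After a rescaling of coordinates, the thin wall solution [4–6] reads

$$
g_0=\frac1{\Omega^2}\Big[-H\,dt^2+\frac{dy^2}{H}+\frac{dx^2}{G}+G\,d\phi^2\Big],\qquad F=q\,dx\wedge d\phi, \tag{3}
$$

with

$$
\Omega=y+A|x|,\qquad H=y^2-2my^3+q^2y^4-\lambda,\qquad G=1-x^2-2mA|x|^3-q^2A^2x^4, \tag{4}
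$$

and $\lambda=A^2+\Lambda/3$. The wall lies at $x=0$, and $r=1/y$ is the radial coordinate on it. We take the charge to be magnetic. A duality rotation gives the electric case.

We call the solution a *non-extremal cosmological black hole* if $A>0$, $\lambda>0$, and $H$ is positive between two simple zeros $0<y_c<y_b$. These zeros are the cosmological horizon and the black hole horizon.

At $y_b$ the condition $(H/y^2)'<0$ gives $m-q^2y_b>\lambda/y_b^3$. The condition $H(y_b)=0$ gives $1-my_b=\lambda/y_b^2+y_b(m-q^2y_b)$. Hence $m>0$ and

$$
m-q^2y>0,\qquad 1-my>0\qquad\text{for } y_c\le y\le y_b . \tag{5}
$$

The function $G$ has a single positive zero $x_0$. The axis $x=\pm x_0$ is regular when $\phi$ has period $\Delta\phi=4\pi/|G'(x_0)|$. With $z_0=Ax_0$, the charge is

$$
Q=\frac qD,\qquad D=\frac{|G'(x_0)|}{2x_0}=1+3mz_0+2q^2z_0^2 . \tag{6}
$$

Let $n$ be the unit normal pointing into $x>0$, and let $\gamma_{ab}=g_{ab}-n_an_b$. On that side of the wall the extrinsic curvature is

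$$
K_{ij}=-A\gamma_{ij}. \tag{7}
$$

Equivalently, $g_0$ satisfies

$$
\mathcal E_{ab}=T^{(0)}_{ab}\equiv-4A\,\gamma_{ab}\,|dx|_g\,\delta(x), \tag{8}
$$

so the tension is $\sigma=A/2\pi G_N$.

The flat kink $X=\tanh(s/\sqrt2w)$ has $\int X_s^2\,ds=2\sqrt2/3w$. It therefore has the same tension when

$$
\epsilon=3\sqrt2\,Aw . \tag{9}
$$

**Theorem.** *Fix a non-extremal cosmological black hole (3) and a number $p>8$. For every sufficiently small $w>0$, Eqs. (2) with $\epsilon$ given by (9) have an exact smooth solution with the following properties.*

1. *It is static, axisymmetric and symmetric under $x\to-x$. The axis is regular, and the static region is bounded by two regular non-degenerate horizons of spherical topology. The charge is exactly $Q$.*
2. *The field $X$ is odd in $x$ and positive for $x>0$. It obeys $1-|X|\le Ce^{-c|x|/w}$, with $C,c>0$ independent of $w$.*
3. *As $w\to0$, the metric tends to $g_0$ in $W^{1,p}$, in the sense of Sec. III A. It therefore converges uniformly, and away from the wall it converges with all derivatives. The horizon areas and surface gravities converge, the core of the wall tends to the flat kink, and $T_{ab}(X)\to T^{(0)}_{ab}$ as a distribution.*

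The proof occupies Secs. III–V.

## III. The domain wall in a given geometry

### A. Admissible metrics

We work with $\tau=it$. Let $\kappa_{b,c}=|H'(y_{b,c})|/2$. Near the black hole horizon, the real and imaginary parts of $\sqrt{y_b-y}\,e^{i\kappa_b\tau}$ are Cartesian coordinates. There are similar coordinates near $y_c$ and near the axis.

If $\kappa_b=\kappa_c$, these charts form the manifold $S^2\times S^2$. Otherwise the two periods of $\tau$ differ. This causes no difficulty, because all our fields are independent of $\tau$ and $\phi$. Their regularity is measured in the charts, and they are integrated with the measure $\sqrt g\,dx\,dy$. Elliptic estimates are local, and the horizons and the axis contribute nothing to an integration by parts. The analysis is thus the same as on a closed manifold.

We call such a tensor *invariant* if it is also unchanged by each of the reflections $\tau\to-\tau$, $\phi\to-\phi$ and $x\to-x$. An invariant metric has only the components $\tau\tau,\phi\phi,xx,xy,yy$, so it continues to a real static Lorentzian metric. Smoothness in the charts means that the axis and the horizons are regular. A smooth function independent of $\tau$ and $\phi$ is a smooth function of $(x,y)$ up to the edges of the coordinate rectangle.

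Let $\mathcal W$ and $\mathcal W^-$ be the spaces of invariant symmetric tensors of class $W^{1,p}$ and $W^{-1,p}$. Elements of $\mathcal W$ are Hölder continuous with exponent $\vartheta=1-4/p$.

We must let the ratio of the surface gravities vary. Fix a smooth function $\chi(y)$ equal to 1 near $y_b$ and to 0 near $y_c$. For small $(h,\nu)\in\mathcal W\times\mathbb R$, define

$$
g[h,\nu]=\big(g_0+h\ \text{ with its }\tau\tau\text{ component multiplied by }e^{2\nu\chi}\big). \tag{10}
$$

Near $y_b$ the extra factor only rescales $\tau$, so this metric has surface gravities $e^\nu\kappa_b$ and $\kappa_c$. We regard a symmetric tensor built from $g[h,\nu]$ as an element of $\mathcal W^-$ by dividing its $\tau\tau$ component by the same factor. Convergence in the Theorem means $(h,\nu)\to0$ in $\mathcal W\times\mathbb R$.

The Maxwell field is determined by the metric. We write

$$
F=qf,\qquad f=dx\wedge d\phi+dB,\qquad B=\psi(x,y)\,d\phi, \tag{11}
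$$

where $B$ is a regular one-form and $\psi$ is odd in $x$. This fixes the charge to be $Q$.

Such a $B$ has zero divergence in any fixed smooth invariant metric. Adding the gradient of this divergence to $d{*f}=0$ gives a strongly elliptic system in divergence form. Its kernel is trivial, since $dB=0$ forces $\psi$ to be constant and hence zero. There is therefore a unique $f$ with $d{*f}=0$. By Schauder theory, $g\mapsto f$ is a smooth map from $C^\vartheta$ to $C^\vartheta$. We keep $f$ as an auxiliary field even when $q=0$.

### B. The scalar field

Let $(h,\nu)$ range over a small fixed ball. All constants in this section are uniform on that ball, and $w$ is small.

*Existence and uniqueness.* Consider $w^2\nabla^2X=X^3-X$ in $x>0$, with $X=0$ on the wall. The constant 1 is a supersolution. A small multiple of the lowest Dirichlet eigenfunction is a subsolution, once $w^2$ times its eigenvalue is less than 1. Monotone iteration starting from 1 gives a largest solution, and it satisfies $0<X<1$.

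If $0<\tilde X\le X$ is another solution, Green's identity gives $\int X\tilde X(X^2-\tilde X^2)=0$. Hence $\tilde X=X$. We extend $X$ to $x<0$ as an odd function. It is a solution of class $C^{1,\vartheta}$.

*Lower bound.* Take a coordinate ball of radius $Rw$ in $x>0$. For a large fixed $R$, its lowest Dirichlet eigenvalue is at most $1/2w^2$. Normalize the eigenfunction $e$ by $\max e=1$. Then $\theta e$ is a subsolution for $0\le\theta\le1/\sqrt2$.

Increase $\theta$ from zero. The strong maximum principle prevents $\theta e$ from touching $X$, so $X\ge e/\sqrt2$ on the ball. The Harnack inequality on the doubled ball now gives constants $c_0,R_1>0$ such that

$$
X\ge c_0\qquad\text{for }x\ge R_1w . \tag{12}
$$

*Decay.* In the region (12) we have $w^2\nabla^2(1-X)\ge c_0(1-X)$. On a ball of radius $R_2w$, compare $1-X$ with the solution of $w^2\nabla^2U=c_0U$ that equals 1 on the boundary.

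After lengths are rescaled by $w$, the metric on this ball tends to a constant one as $w\to0$. For a large fixed $R_2$, the central value of $U$ is therefore less than $1/2$. Thus $1-X$ at the centre is at most half of its supremum over the ball. Iterating this estimate and applying the interior gradient estimate, we obtain

$$
1-|X|+w|\nabla X|\le Ce^{-c|x|/w}. \tag{13}
$$

*The core.* Take any sequence $w\to0$, any metrics from the ball, and any points on the wall. Rescale lengths by $w$ about these points. A subsequence of the solutions converges in $C^1_{\rm loc}$ to a bounded solution of $\nabla^2X=X^3-X$ in a flat half-space. The limit vanishes on the boundary, and by (12) and the maximum principle it is positive inside.

This half-space problem has exactly one bounded positive solution [15], namely the kink. It follows that on the scale $w$ the field tends in $C^1_{\rm loc}$ to $\tanh(s/\sqrt2w)$, where $s=x/|dx|_g$. The convergence is uniform over the wall and over the ball of metrics.

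### C. The stress tensor

By (9) and (13), $|T_{ab}(X)|\le Cw^{-1}e^{-c|x|/w}$. The kink satisfies $\frac12X_s^2=V/w^2$, so dominated convergence gives

$$
\int T_{ab}(X)\,dx\;\longrightarrow\;-4A\,\gamma_{ab}\,|dx|_g
$$

uniformly on the wall. For a test function $\eta$ in a chart, and with $1/p+1/p'=1$, we also have

$$
\Big|\int T_{ab}(X)\,\big(\eta-\eta|_{x=0}\big)\Big|\le C\int e^{-c|x|/w}|\partial_x\eta|\le Cw^{1/p}\|\eta\|_{W^{1,p'}} .
$$

These two facts and the trace inequality show that

$$
\sup_{(h,\nu)}\big\|T(X)-T^{(0)}\big\|_{\mathcal W^-}\to0\qquad\text{as }w\to0, \tag{14}
$$

where both tensors are evaluated in the metric $g[h,\nu]$.

Finally, fix $w$ and $0<\vartheta'<\vartheta$. If metrics from the ball converge in $C^{\vartheta'}$, then the fields $X$ converge in $C^1$. This follows from the $C^{1,\vartheta}$ bound, the lower bound (12) and uniqueness. Hence $T(X)-T^{(0)}\in\mathcal W^-$ depends continuously on the metric in the $C^{\vartheta'}$ norm.

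## IV. Static perturbations of the thin wall solution

In this section we work in $x\ge0$. We consider a first-order variation $(\dot h,\dot\nu)$ of the metric (10) that is smooth up to the wall. We assume that it satisfies the linearizations of $\mathcal E_{ab}=0$ and of the junction condition (7).

### A. Coordinates adapted to the Maxwell field

Take a family of metrics with this tangent, smooth in $x\ge0$. For each of them $f$ is smooth up to the wall, by the boundary regularity argument recalled in Sec. V B. We have

$$
f=d\tilde x\wedge d\phi,\qquad *f=\pm N\,d\tilde y\wedge d\tau ,
$$

where $\tilde x=x+\psi$ equals 0 on the wall and $x_0$ on the axis. The potential $\tilde y$ is constant on each horizon. We choose its additive constant and the constant $N$ so that these two values are $y_c$ and $y_b$.

Near $g_0$ the functions $(\tilde x,\tilde y)$ are coordinates on the same closed rectangle. The first-order change of coordinates is generated by a smooth vector field $\zeta$ tangent to the wall. From now on we drop the tildes.

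The duality relation says that $dx$ and $dy$ are orthogonal and that $\sqrt{g_{\tau\tau}}\,|dx|=N\sqrt{g_{\phi\phi}}\,|dy|$. Defining $\Omega^4=\frac12f_{ab}f^{ab}$, we obtain

$$
g=\frac1{\Omega^2}\Big[N^2H\,d\tau^2+\frac{dy^2}{H}+\frac{dx^2}{G}+G\,d\phi^2\Big], \tag{15}
$$

where $H$, $G$ and $\Omega$ may now depend on both $x$ and $y$.

The Maxwell stress tensor is $q^2\Omega^4\,{\rm diag}(-1,-1,1,1)$ in the order $(\tau,y,x,\phi)$. Put $H=e^{2\alpha}$ and $G=e^{2\beta}$. Three of the Einstein equations then state that the following expressions vanish:

$$
\begin{aligned}
\frac{R^y{}_y-R^\tau{}_\tau}{2\Omega^2}&=\Omega^2\Big(\frac{G\alpha_x}{\Omega^2}\Big)_x+\frac{H\Omega_{yy}}\Omega-H\beta_y^2,\\
\frac{R^x{}_x-R^\phi{}_\phi}{2\Omega^2}&=\Omega^2\Big(\frac{H\beta_y}{\Omega^2}\Big)_y+\frac{G\Omega_{xx}}\Omega-G\alpha_x^2,\\
R_{xy}&=\frac{2\Omega_{xy}}\Omega-\frac{\Omega^2}H\Big(\frac{H\alpha_x}{\Omega^2}\Big)_y-\frac{\Omega^2}G\Big(\frac{G\beta_y}{\Omega^2}\Big)_x-2\alpha_x\beta_y .
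\end{aligned} \tag{16}
$$

The diagonal components of the extrinsic curvature of the wall are

$$
K^\tau{}_\tau=\sqrt G(\Omega\alpha_x-\Omega_x),\qquad K^y{}_y=-\sqrt G(\Omega\alpha_x+\Omega_x),\qquad K^\phi{}_\phi=\sqrt G(\Omega\beta_x-\Omega_x).
$$

Hence (7) is equivalent to

$$
\alpha_x=\beta_x=0,\qquad\sqrt G\,\Omega_x=A\qquad\text{at }x=0. \tag{17}
$$

We now linearize, and $H,G,\Omega$ again denote the functions (4). Define

$$
\omega=\delta\Omega,\qquad P=\partial_x\delta\alpha,\qquad S=\partial_y\delta\beta,\qquad u=\frac{HGP}{\Omega^2},\qquad v=\frac{HGS}{\Omega^2}.
$$

All of these are smooth on the closed rectangle. In the background $\Omega$ is linear and $\alpha_x=\beta_y=0$, so Eqs. (16) become

$$
\omega_{yy}=-\frac{\Omega^3}{H^2}u_x,\qquad\omega_{xx}=-\frac{\Omega^3}{G^2}v_y,\qquad2\omega_{xy}=\frac{\Omega^3}{HG}(u_y+v_x). \tag{18}
$$

Regularity requires $H_y$ to be constant along each horizon and $G_x$ to be constant along the axis. Together with (17), this gives

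$$
P=0\ \text{ at }y=y_b,\,y_c;\qquad S=0\ \text{ at }x=x_0;\qquad P=0,\ \ \omega_{xy}=-AS\ \text{ at }x=0. \tag{19}
$$

### B. An integral identity

Integrate the relation

$$
\omega_{yy}u_x+\omega_{xx}v_y-\omega_{xy}(u_y+v_x)=\partial_x(\omega_{yy}u-\omega_{xy}v)+\partial_y(\omega_{xx}v-\omega_{xy}u)
$$

over the rectangle. Using (18) and (19), we find

$$
\iint\Omega^3\Big[\frac{u_x^2}{H^2}+\frac{v_y^2}{G^2}+\frac{(u_y+v_x)^2}{2HG}\Big]dx\,dy=A\int_{x=0}\frac{HS^2}{y^2}\,dy . \tag{20}
$$

For $A=0$ this would already give $u=v=0$. For positive tension the wall term has the unfavourable sign, and we must absorb it.

Using $\Omega_x=A$ and $\Omega_y=1$, the five terms of the integrand can be written as

$$
\begin{aligned}
\frac{\Omega^3u_x^2}{H^2}&=\frac{G^2P_x^2}\Omega+\Big(\frac{AG'}{\Omega^2}-\frac{G''}\Omega\Big)GP^2+\partial_x\Big(\frac{GG'P^2}\Omega-\frac{2AG^2P^2}{\Omega^2}\Big),\\
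\frac{\Omega^3v_y^2}{G^2}&=\frac{H^2S_y^2}\Omega+\Big(\frac{H'}{\Omega^2}-\frac{H''}\Omega\Big)HS^2+\partial_y\Big(\frac{HH'S^2}\Omega-\frac{2H^2S^2}{\Omega^2}\Big),\\
\frac{\Omega^3u_y^2}{2HG}&=\frac{G\,[(HP)_y]^2}{2H\Omega}-\frac{H'GP^2}{\Omega^2}-\partial_y\Big(\frac{HGP^2}{\Omega^2}\Big),\\
\frac{\Omega^3v_x^2}{2HG}&=\frac{H\,[(GS)_x]^2}{2G\Omega}-\frac{AG'HS^2}{\Omega^2}-A\,\partial_x\Big(\frac{HGS^2}{\Omega^2}\Big),\\
\frac{\Omega^3u_yv_x}{HG}&=\frac{2HGP_xS_y-(HP)_y(GS)_x}\Omega+2\partial_y\Big(\frac{HP(GS)_x}\Omega-\frac{AHGPS}{\Omega^2}\Big)-2\partial_x\Big(\frac{HGPS_y}\Omega\Big).
\end{aligned} \tag{21}
$$

By (19), every term is bounded. All the total derivatives integrate to zero except the one in the fourth line, which cancels the right-hand side of (20) exactly.

Put $z=Ax$. The polynomials (4) satisfy

$$
\begin{aligned}
AG'-H'-\Omega G''&=\Omega^2\,(6m-4q^2y+8q^2z),\\
H'-AG'-\Omega H''&=\Omega^2\,(6m-8q^2y+4q^2z).
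\end{aligned}
$$

With $Y=GP_x+HS_y$ and $Z=G(HP)_y-H(GS)_x$, Eq. (20) therefore becomes

$$
\iint\Big[\frac{Y^2}\Omega+\frac{Z^2}{2\Omega HG}+(6m-4q^2y+8q^2z)GP^2+(6m-8q^2y+4q^2z)HS^2\Big]dx\,dy=0 . \tag{22}
$$

The last coefficient can be negative close to extremality. To cover this range we complete the squares differently:

$$
\begin{aligned}
\frac{Y^2}\Omega+\frac{Z^2}{2\Omega HG}={}&\frac{(Y-2mx\Omega P)^2}\Omega+\frac{(Z-4mx\Omega HS)^2}{2\Omega HG}+2m(HS^2-GP^2)\\
&-2mx\,(G'+2mx\Omega)\Big(P^2+\frac{2HS^2}G\Big)\\
&+\partial_x\big[2mx(GP^2-HS^2)\big]+\partial_y\big[4mxHPS\big].
\end{aligned}
$$

The total derivatives again integrate to zero. Since $-G'-2mx\Omega=2x(1-my+2mz+2q^2z^2)$, we arrive at

$$
\begin{aligned}
\iint\Big[&\frac{(Y-2mx\Omega P)^2}\Omega+\frac{(Z-4mx\Omega HS)^2}{2\Omega HG}\\
&+4(m-q^2y+2q^2z)\,GP^2+4(2m-2q^2y+q^2z)\,HS^2\\
&+4mx^2(1-my+2mz+2q^2z^2)\Big(P^2+\frac{2HS^2}G\Big)\Big]dx\,dy=0 .
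\end{aligned} \tag{23}
$$

By (5), every term is non-negative, and the coefficients in the second line are strictly positive. We conclude that $P=S=0$ for every non-extremal cosmological black hole.

### C. The remaining modes

We now know that $\delta\alpha$ depends only on $y$ and $\delta\beta$ only on $x$. By (18), $\omega$ is an affine function of $x$ and $y$.

Make an affine change of $y$ and a rescaling of $x$ that restore $\Omega=y+Ax$. Rescale $\tau$ and $\phi$ so that the metric has the form (15) with $N=1$. The product $dx\wedge d\phi$ is unchanged, and hence so is $q$. The perturbation now consists of two functions $\delta H(y)$ and $\delta G(x)$, and (17) gives $\delta G(0)=\delta G'(0)=0$.

The equations for $R^\tau{}_\tau\mp R^\phi{}_\phi$ linearize to

$$
\begin{aligned}
\tfrac12\Omega(\delta G''-\delta H'')+\delta H'-A\,\delta G'&=0,\\
-\tfrac12\Omega^2(\delta G''+\delta H'')+3\Omega(\delta H'+A\,\delta G')-6(\delta H+A^2\delta G)&=0 .
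\end{aligned} \tag{24}
$$

Eliminating $\delta H''$ at $x=0$ gives $2y\,\delta H'-6\,\delta H=y^2\delta G''(0)$. This determines the form of $\delta H$. The first equation in (24), read as an ordinary differential equation in $x$, then determines $\delta G$. The result is

$$
\delta H=\delta\Theta\,y^2-2\,\delta m\,y^3,\qquad\delta G=-\delta\Theta\,x^2-2A\,\delta m\,x^3, \tag{25}
$$

with two constants $\delta\Theta$ and $\delta m$. Here $\Theta$ denotes the coefficient of $y^2$ in $H$, which equals 1 in the background.

These constants are not independent. The flux $2x_0\Delta\phi$ of $f$ is fixed and the axis is regular, so $\delta D=0$. Differentiating $z_0^2+2mz_0^3+q^2z_0^4=A^2$ gives $\partial_mz_0=-z_0^2/D$, and therefore

$$
\frac{\partial D}{\partial m}=\frac{z_0}{D}\,(3+6mz_0+2q^2z_0^2)>0 . \tag{26}
$$

Thus $\delta\Theta=0$ implies $\delta m=0$.

If both constants vanish, the zeros of $H$ and $G$ do not move, so the changes of $x$ and $y$ made above were trivial. Since $\kappa_c$ is fixed, we also have $\delta N=0$. Then $\kappa_b$ is unchanged, which means that $\dot\nu=0$.

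We have shown that *a perturbation on which the linear functional $\delta\Theta$ vanishes has $\dot\nu=0$ and $\dot h=\mathcal L_\zeta g_0$, with $\zeta$ smooth and tangent to the wall.*

## V. The back reaction problem

### A. Gauge-fixed equations

Let $\bar g$ be an invariant reference metric close to $g_0$ in $W^{1,p}$. For $g=g[h,\nu]$, define

$$
\xi_b=-\bar\nabla^a(g_0+h)_{ab},\qquad\Psi(h,\nu;\bar g)=\mathcal E_{ab}-T^{(0)}_{ab}+\nabla_{(a}\xi_{b)} . \tag{27}
$$

The gauge term is of the type used by Berger and Ebin [16].

For $p>4$, the space $W^{1,p}$ is an algebra that multiplies $W^{-1,p}$, and $L^{p/2}\subset W^{-1,p}$. Hence $\Psi$ is a smooth map into $\mathcal W^-$. Eq. (8) says that $\Psi(0,0;g_0)=0$.

Let $L:\mathcal W\times\mathbb R\to\mathcal W^-$ be the derivative of $\Psi$ in $(h,\nu)$ at this point. We show that $L$ is onto.

### B. The linearized operator

*Index.* In a chart, $L(\dot h,0)$ has the form

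$$
\partial_i\big(C_1^{ij}\partial_j\dot h+C_2^i\dot h\big)+C_3^i\partial_i\dot h+C_4\dot h+(\text{variation of the Maxwell stress}).
$$

Here $C_1$ is Lipschitz. All the coefficients are bounded and are smooth up to the wall from either side, since $\delta(x)$ is the derivative of a step function. Every term except the one containing $C_1$ is a compact operator into $\mathcal W^-$.

For a unit covector $k$, split $\dot h$ into four parts: transverse trace-free, transverse trace, mixed, and $k\otimes k$. The principal symbol acts on these parts with eigenvalues $\frac12,-1,\frac12,1$. It is therefore invertible and has real spectrum.

Let $\Delta_1$ be the rough Laplacian of a smooth invariant metric. On complex tensors, the operators

$$
(1-\theta)L(\,\cdot\,,0)+i\theta(1-\Delta_1),\qquad0\le\theta\le1,
$$

are all elliptic. Freezing the coefficients shows that each of them bounds the $W^{1,p}$ norm up to a compact term, so each is semi-Fredholm. The index is constant along the path, and the last operator is invertible. Thus $L(\,\cdot\,,0)$ has index 0, and $L$ has index 1.

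*Regularity of the kernel.* Let $L(\dot h,\dot\nu)=0$. The pair $(\dot h,\dot B)$ solves an elliptic system whose coefficients have bounded derivatives of all orders along the wall. Difference quotients show that all tangential derivatives of the solution lie in $W^{1,p}$. On each side, the equations can be solved for the second $x$-derivatives. By induction, the solution is smooth up to the wall from either side.

*Removal of the gauge term.* The variation of $\xi$ is $\dot\xi_b=-\nabla^a\dot h_{ab}$. Its component $\dot\xi_y$ is even in $x$, and $\dot\xi_x$ is odd. The $\delta$-function in $\nabla_{(a}\dot\xi_{b)}$ therefore has only an $xx$ component.

For any piecewise smooth invariant metric, the $\delta$-function in $\mathcal E-T^{(0)}$ is tangential and vanishes exactly when (7) holds. The two singular terms must thus vanish separately. We conclude that the linearization of (7) holds and that $\dot\xi_x=0$ on the wall. In $x>0$ we are left with

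$$
\dot{\mathcal E}_{ab}+\nabla_{(a}\dot\xi_{b)}=0 . \tag{28}
$$

The Bianchi identity and Maxwell's equations give $\nabla^a\dot{\mathcal E}_{ab}=0$. On the wall, the Codazzi equation and the linearization of (7) give $\dot{\mathcal E}_{xy}=0$. The Maxwell stress does not contribute there because $F_{y\phi}=0$.

Contract (28) with $\nabla^a\dot\xi^b$ and integrate over $x>0$. The boundary term vanishes, so $\nabla_{(a}\dot\xi_{b)}=0$. A Killing field with only $x$ and $y$ components annihilates $g_{\tau\tau}$ and $g_{\phi\phi}$. These functions are coordinates near a corner where the axis meets a horizon. Hence $\dot\xi$ vanishes on an open set, and so everywhere.

*Dimension of the kernel.* Every element of $\ker L$ is thus a perturbation of the kind studied in Sec. IV, with $\nabla^a\dot h_{ab}=0$. If $\delta\Theta=0$, then $\dot\nu=0$ and

$$
\int_{x>0}|\dot h|^2=2\int_{x>0}\dot h^{ab}\nabla_a\zeta_b=0 .
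$$

There is no boundary term, because $\zeta$ is tangent to the wall and $\dot h_{xy}=0$ there.

It follows that $\dim\ker L\le1$. Since the index is 1, the kernel is one-dimensional and $L$ is onto.

### C. Construction of the solution

Choose a closed complement $\mathcal Y$ of $\ker L$ in $\mathcal W\times\mathbb R$. By the implicit function theorem, for $\bar g$ near $g_0$ and small $J\in\mathcal W^-$, the equation $\Psi(h,\nu;\bar g)=J$ has a solution $(h,\nu)=\Phi(\bar g,J)\in\mathcal Y$. The map $\Phi$ is continuous and satisfies

$$
\|\Phi(\bar g,J)\|\le C\big(\|\bar g-g_0\|_{\mathcal W}+\|J\|_{\mathcal W^-}\big). \tag{29}
$$

Define $\bar g_w$ by replacing $|x|$ in (4) with a smooth even function that equals $|x|$ for $|x|\ge w$ and has slope at most 1 in absolute value. Then $\bar g_w$ is smooth, and $\bar g_w\to g_0$ in $\mathcal W$.

On a small closed ball $\mathcal B\subset\mathcal Y$, consider the map

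$$
(h,\nu)\longmapsto\Phi\big(\bar g_w,\;T(X)-T^{(0)}\big), \tag{30}
$$

where $X$ is the scalar field of Sec. III in the metric $g[h,\nu]$. By (14) and (29), this map sends $\mathcal B$ into itself for small $w$. In the $C^{\vartheta'}$ norm the ball is compact and convex, and the map is continuous by Sec. III C. Schauder's fixed point theorem gives a fixed point. By (14) and (29), the fixed points tend to zero in $\mathcal W\times\mathbb R$ as $w\to0$.

At a fixed point the two distributional sources cancel, and we have

$$
\mathcal E_{ab}-T_{ab}(X)+\nabla_{(a}\xi_{b)}=0 . \tag{31}
$$

This is a quasilinear elliptic system for $g_0+h$, and its reference metric is smooth. Its lower-order terms lie in $L^{p/2}$, so $g_0+h\in W^{2,p/2}$. Since $p>8$, the first derivatives are Hölder continuous. Schauder estimates for (31) and for the matter equations then show that $g$, $F$ and $X$ are smooth.

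The matter equations hold, so $\mathcal E-T(X)$ is divergence-free. Eq. (31) then gives $\nabla^a\nabla_{(a}\xi_{b)}=0$. Contracting with $\xi^b$ and integrating yields $\nabla_{(a}\xi_{b)}=0$. Thus $(g,F,X)$ is an exact solution of (2).

Property 1 of the Theorem follows from Sec. III A, and property 2 from Sec. III B. On a compact set away from the wall, $\bar g_w=g_0$ for small $w$, and $1-|X|$ is exponentially small. The elliptic estimates are then uniform in $w$ on that set, which gives convergence of all derivatives there. The areas and surface gravities converge because $(h,\nu)\to0$. The statements about the core and the stress tensor were established in Sec. III. This proves the Theorem.

## VI. Nucleation of black holes on a thick wall

A smooth instanton requires the two horizons to have equal surface gravities. For the thin wall this happens in the lukewarm case $q=m$ [5,8,17].

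Put $\mu=\sqrt\lambda$ and assume $0<4m\mu<1$. Then $H=y^2(1-my)^2-\mu^2$, and

$$
y_b+y_c=\frac1m,\qquad y_by_c=\frac\mu m,\qquad\kappa_b=\kappa_c=\mu\sqrt{1-4m\mu}.
$$

We show that the equality of the surface gravities can be kept for the thick wall, at the same charge. It suffices to prove that a nonzero element of $\ker L$ has $\dot\nu\ne0$. We may then take $\mathcal Y=\{\nu=0\}$ in Sec. V C.

Regard $H'(y_b)+H'(y_c)$ as a function of $(\Theta,m)$ at fixed $q$ and $\lambda$. It vanishes on the curve $\Theta=m^2/q^2$, where $H+\lambda$ is a perfect square. At the background point, $H''=2-12m\mu$ at both horizons, and $\partial_my_{b,c}=2y_{b,c}^3/H'(y_{b,c})$. This gives

$$
\partial_m\big[H'(y_b)+H'(y_c)\big]=-\frac{2(1-4m\mu)}{m^3\mu}\ne0 .
$$

Hence $\dot\nu=0$ forces $(\delta\Theta,\delta m)$ to be tangent to that curve.

Along the curve, $z_0(\sqrt\Theta+qz_0)=A$, and therefore

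$$
D=\tfrac12\sqrt{\Theta+4qA}\,\Big(\sqrt\Theta+\sqrt{\Theta+4qA}\Big).
$$

This expression has a positive derivative in $\Theta$. The condition $\delta D=0$ now gives $\delta\Theta=0$, and the kernel element vanishes. We thus obtain smooth instantons on $S^2\times S^2$ for all small $w$.

For these solutions, the $\tau\tau$ Einstein equation shows that the bracket in (1) equals $2R^\tau{}_\tau$. This is a total divergence on the static slice. Integrating it gives the familiar formula [18]

$$
I=-\frac{\mathcal A_b+\mathcal A_c}{4G_N},
$$

where $\mathcal A_b$ and $\mathcal A_c$ are the horizon areas.

By the Theorem, the areas tend to $4\pi/[D\,y_i(y_i+z_0)]$ with $i=b,c$. Put $\rho=1+2mz_0$. Then $Dz_0=A\rho$ and $1/\rho=1-2AQ$. The sum of the areas therefore tends to

$$
\frac{4\pi}A\Big[\frac1{\mu\rho}-\frac1{\mu+A}\Big]=\frac{4\pi}{\mu(\mu+A)}-\frac{8\pi Q}\mu .
$$

The first term on the right is the horizon area for the thin wall without black holes. Denoting the action of that wall by $I_0$, we find

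$$
\lim_{w\to0}I-I_0=\frac{2\pi Q}{G_N\sqrt{A^2+\Lambda/3}} . \tag{32}
$$

No expansion in the size of the black hole has been made. For $\Lambda=0$, Eq. (32) reduces to $Q/G_N^2\sigma$, which agrees with the leading small black hole term in Ref. [6].

## VII. Conclusions

We have shown that every non-extremal cosmological black hole on a thin wall can be thickened to an exact smooth solution of the Einstein–Maxwell–scalar equations. This turns the leading-order smoothing argument of Refs. [5,6] into an existence and convergence theorem. The theorem holds for any positive tension, any $\Lambda>-3A^2$, and charges arbitrarily close to extremality. It rests on the identity (23), which excludes nontrivial static zero modes with the symmetries of the background. The lukewarm instantons also persist at finite thickness, and their action has the limit (32).

The argument gives no explicit bound on the allowed width, and it does not address uniqueness or dynamical stability. It does not cover extremal horizons, where the wall may be expelled [5,10], or branes with $\lambda\le0$, whose static region is not compact. The inequalities (5) survive in those cases at least in non-strict form when $\lambda\ge0$, so the identity (23) may be useful there as well.

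## References

[1] A. Vilenkin and E. P. S. Shellard, *Cosmic Strings and Other Topological Defects* (Cambridge University Press, 1994).

[2] L. Randall and R. Sundrum, Phys. Rev. Lett. **83**, 4690 (1999).

[3] W. Israel, Nuovo Cimento B **44**, 1 (1966).

[4] R. Emparan, G. T. Horowitz and R. C. Myers, JHEP 01 (2000) 007; JHEP 01 (2000) 021.

[5] R. Emparan, R. Gregory and C. Santos, Phys. Rev. D **63**, 104022 (2001).

[6] M. Rogatko, *Cosmological black holes on branes*, Phys. Rev. D **69**, 044022 (2004), hep-th/0312105.

[7] R. Emparan, J. F. Pedraza, A. Svesko, M. Tomašević and M. R. Visser, JHEP 11 (2022) 073.

[8] A. Climent, R. A. Hennigar, E. Panella and A. Svesko, arXiv:2410.02375.

[9] Y. Morisawa, R. Yamazaki, D. Ida, A. Ishibashi and K. Nakao, Phys. Rev. D **62**, 084022 (2000); Y. Morisawa, D. Ida, A. Ishibashi and K. Nakao, Phys. Rev. D **67**, 025017 (2003).

[10] R. Moderski and M. Rogatko, Phys. Rev. D **69**, 084018 (2004); gr-qc/0607098.

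[11] F. Bonjour, C. Charmousis and R. Gregory, gr-qc/9902081; R. Guerrero, A. Melfo and N. Pantoja, gr-qc/0202011.

[12] C. LeBrun, Ann. Global Anal. Geom. **48**, 75 (2015).

[13] O. Biquard, P. Gauduchon and C. LeBrun, *Gravitational instantons, Weyl curvature, and conformally Kähler geometry*, Int. Math. Res. Not. (2024); L. Andersson and B. Araneda, arXiv:2601.17206.

[14] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 1983); C. B. Morrey, *Multiple Integrals in the Calculus of Variations* (Springer, 1966).

[15] H. Berestycki, L. Caffarelli and L. Nirenberg, Comm. Pure Appl. Math. **50**, 1089 (1997).

[16] M. Berger and D. Ebin, J. Diff. Geom. **3**, 379 (1969).

[17] R. B. Mann and S. F. Ross, Phys. Rev. D **52**, 2254 (1995).

[18] S. W. Hawking, G. T. Horowitz and S. F. Ross, Phys. Rev. D **51**, 4302 (1995).
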